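# Long chains in relatively free products of lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For regular uncountable $\kappa$, free products of lattices and free products of distributive lattices are known to preserve the absence of chains of cardinality $\kappa$. We prove in ZFC that for modular lattices this fails at every uncountable $\kappa$. In fact, every partial order embeds in the free modular product of a one-element lattice and a lattice whose chains are all countable. The same holds for Arguesian lattices. Preservation also fails in every join of two incomparable varieties, hence in some finitely generated varieties. In the modular case, a factor of finite length already suffices for $\kappa=\aleph_1$.

## Annotated Content

**§1 Free modular products preserve no uncountable chain condition**

[Let $\mathbf V$ be a variety of modular lattices containing the subgroup lattice of $\mathbb Z^3$. For each partial order $P$ we find $A\in\mathbf V$ without uncountable chains such that freely adjoining one element to $A$ produces a copy of $P$.]

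**§2 Joins of incomparable varieties**

[A variety whose free products preserve even one uncountable chain condition is join-irreducible. So preservation fails in the variety generated by $M_3$ and $N_5$.]

**§3 An uncountable chain from a factor of finite length**

[We construct a modular lattice of length $7$ whose free modular product with a one-element lattice contains a chain of type $\omega_1$.]

## §1 Free modular products preserve no uncountable chain condition

A lattice satisfies the *$\kappa$-chain condition* if it has no linearly ordered subset of cardinality $\kappa$. An *antichain* is a set of pairwise incomparable elements. For a variety $\mathbf V$ of lattices, the *$\mathbf V$-free product* $A*_{\mathbf V}B$ is the coproduct in $\mathbf V$. Bounds are not part of the signature. The one-element lattice is $\mathbf 1$, and $\operatorname{Sub}(G)$ is the lattice of subgroups of $G$. Each factor is a retract of the free product, so we regard it as a sublattice.

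Galvin and Jónsson [GJ] proved that chains in free lattices are countable. For regular uncountable $\kappa$, the $\kappa$-chain condition is preserved by free products of distributive lattices (Grätzer and Lakser [GL]) and by free products in the variety of all lattices (Adams and Kelly [AK]). For an arbitrary variety, Jónsson [J2] reduced preservation to the case of finitely many factors. Grätzer, Hajnal and Kelly [GHK] extended this theory to lattices with infinitary operations.

These results leave open the case of two factors in a general variety, and in particular in the variety of modular lattices. We settle both questions negatively. We know of no earlier example of a lattice variety in which preservation fails at a regular uncountable cardinal.

**1.1 Theorem.** Assume

- (a) $\mathbf V$ is a variety of modular lattices,
- (b) $\operatorname{Sub}(\mathbb Z^3)\in\mathbf V$,
- (c) $P$ is a partially ordered set.

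*Then* there is $A\in\mathbf V$, of cardinality at most $|P|+\aleph_0$, such that

- ($\alpha$) every uncountable subset of $A$ contains an uncountable antichain, so all chains in $A$ are countable,
- ($\beta$) $P$ is order-isomorphic to a subset of $A*_{\mathbf V}\mathbf 1$.

*Remark.* The lattice $A$ will contain modules $a_\alpha$ with $3a_\alpha\subseteq a_\beta$ for $\alpha<\beta$. The slack of one factor $3$ rules out uncountable chains. On the other hand, for any subgroup $b$ the groups $(a_\alpha\cap b)+2b$ increase with $\alpha$, because $1=3-2$. Inside $A$ this chain is trivial, since $2$ is invertible there. For a new element $b$ it is not.

**1.2 Definition.** 1) Let $R$ be the ring of rationals with denominator prime to $3$, and let $W=R^3$. Let $T$ be the lattice of $R$-submodules of $W$. As $R$ is a countable principal ideal domain, $T$ is countable. Write $\langle r,s,t\rangle$ for the submodule generated by $(r,s,t)$, and put
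$$e_1=\langle1,0,0\rangle,\quad e_2=\langle0,1,0\rangle,\quad e_3=\langle0,0,1\rangle,\quad c_r=\langle1,-r,0\rangle\quad(r\in R).$$

2) Let $\overline{\mathbb N}=\{0,1,2,\dots\}\cup\{\infty\}$, where $\infty\pm k=\infty$ for finite $k$. Define an order-reversing map $h:\overline{\mathbb N}\to T$ by $h(n)=\langle3^n,0,0\rangle$ and $h(\infty)=0$.

3) Let
$$X=\{f:P\to\overline{\mathbb N}\ :\ f(\beta)\le f(\alpha)+1\text{ whenever }\alpha<\beta\}.$$
For $\alpha\in P$ define $a_\alpha\in T^X$ by $a_\alpha(f)=h(f(\alpha))$.

4) Let $A$ be the sublattice of $T^X$ generated by the $a_\alpha$ and the constant functions. We identify $T$ with the sublattice of constants.

A *polynomial of $T$* is a lattice term with constants from $T$. We first need a continuity property of polynomials.

**1.3 Claim.** Assume

- (a) $t$ is an $n$-place polynomial of $T$, and $\tau(u)=t(h(u(1)),\dots,h(u(n)))$ for $u\in\overline{\mathbb N}^{\,n}$,
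- (b) $u_0\le u_1\le\cdots$ in $\overline{\mathbb N}^{\,n}$, with coordinatewise supremum $u_\infty$,
- (c) $\tau(u_k)=\tau(u_0)$ for all finite $k$.

*Then* $\tau(u_\infty)=\tau(u_0)$.

*Proof.* For members of $T$, write $H_k\to H$ if $H\subseteq H_k$ for all $k$, and for each $m$ we have $H_k\subseteq H+3^mW$ for all large $k$. Clearly $h(u_k(i))\to h(u_\infty(i))$ for each $i$.

Suppose $H_k\to H$ and $K_k\to K$. Then $H_k+K_k\to H+K$. We check that also $H_k\cap K_k\to H\cap K$, by the usual Artin–Rees argument. The elementary divisor theorem gives $c$ such that
$$(H+K)\cap3^{m+c}W\subseteq3^m(H+K)\quad\text{for all }m.$$
Fix $m$. If $k$ is large and $x\in H_k\cap K_k$, then $x$ is congruent modulo $3^{m+c}W$ to some $y\in H$ and to some $z\in K$. Hence $y-z=3^m(y'-z')$ with $y'\in H$ and $z'\in K$. Now $y-3^my'=z-3^mz'\in H\cap K$, so $x\in(H\cap K)+3^mW$.

By induction on $t$ it follows that $\tau(u_k)\to\tau(u_\infty)$. Finally, $\bigcap_m(H+3^mW)=H$ for every $H\in T$, since $W/H$ is a finite direct sum of modules $R$ and $R/3^jR$. Together with (c) this gives the conclusion. $\square_{1.3}$

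**1.4 Claim.** Every uncountable subset of $A$ contains an uncountable antichain.

*Proof.* Each member of $A$ is a polynomial of $T$ evaluated at finitely many $a_\alpha$, and there are only countably many polynomials. By the $\Delta$-system lemma and the pigeonhole principle, the given set has an uncountable subset $Y$ with the following properties, for some finite $F\subseteq P$ and a single polynomial $t$:

- (i) each $x\in Y$ has the form $t\big((a_\rho)_{\rho\in F},a_{\alpha(x,1)},\dots,a_{\alpha(x,n)}\big)$,
- (ii) the indices $\alpha(x,i)$, for $x\in Y$ and $1\le i\le n$, are pairwise distinct and lie outside $F$,
- (iii) for each $i$, the sets $\{\rho\in F:\rho<\alpha(x,i)\}$ and $\{\rho\in F:\rho>\alpha(x,i)\}$ do not depend on $x$.

Suppose that $x,y\in Y$ are distinct and $x\le y$. We fix an arbitrary $f\in X$ and prove $x(f)=y(f)$, which gives a contradiction.

For $\xi\in P\setminus F$ put
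$$f^-(\xi)=\max\big(\{0\}\cup\{f(\rho)-1:\rho\in F,\ \rho>\xi\}\big),$$
$$f^+(\xi)=\min\big(\{\infty\}\cup\{f(\rho)+1:\rho\in F,\ \rho<\xi\}\big).$$
Both functions are order-reversing, and $f^-\le f\le f^+$ on $P\setminus F$. For finite $k$ let
$$v_k=\min(f^-+k,\ f^+).$$
Each $v_k$ is order-reversing. Also $v_0=f^-$, $\ v_k\le v_{k+1}\le v_k+1$, and $\sup_kv_k=f^+$.

Let $g_k:P\to\overline{\mathbb N}$ agree with $f$ on $F$, with $v_{k+1}$ at $\alpha(y,1),\dots,\alpha(y,n)$, and with $v_k$ elsewhere. Then $g_k\in X$.

[Why? Let $\xi<\eta$. If both lie in $F$, use $f\in X$. If exactly one does, use $f^-\le g_k\le f^+$ on $P\setminus F$. If neither does, then
$$g_k(\eta)\le v_k(\eta)+1\le v_k(\xi)+1\le g_k(\xi)+1.]$$

For $u\in\overline{\mathbb N}^{\,n}$ put
$$\tau(u)=t\big((h(f(\rho)))_{\rho\in F},h(u(1)),\dots,h(u(n))\big).$$
This map is order-reversing. By (iii), $v_k(\alpha(x,i))=v_k(\alpha(y,i))$. Call this value $u_k(i)$. By (ii),
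$$\tau(u_k)=x(g_k)\le y(g_k)=\tau(u_{k+1})\le\tau(u_k).$$
So 1.3 gives $\tau(u_\infty)=\tau(u_0)$, where $u_\infty=\sup_ku_k$. Hence $\tau$ is constant on the tuples between $u_0$ and $u_\infty$. Both $(f(\alpha(x,i)))_i$ and $(f(\alpha(y,i)))_i$ are such tuples, so $x(f)=y(f)$. $\square_{1.4}$

We write $[x,y]_L$ for an interval computed in $L$. The following standard consequence of the modular law is used here and in §3.

**1.5 Fact.** In a modular lattice $L$, suppose $p\vee c=q\vee c$ and $p\wedge c=q\wedge c=o$. Then $x\mapsto(x\vee c)\wedge q$ is an isomorphism from $[o,p]_L$ onto $[o,q]_L$. It sends $x$ to the unique $y\in[o,q]_L$ with $y\vee c=x\vee c$.

The next claim rests on von Neumann's construction of addition in a frame [vN]. We need it for elements outside $T$, so we derive it from the modular law alone.

**1.6 Claim.** Assume that $L$ is a modular lattice containing $T$ as a sublattice, and let $0$ be the zero of $T$. For $r\in R$ and $x\in[0,e_1]_L$ put
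$$r\circ x=(x\vee c_r)\wedge e_2.$$
*Then*

1) $r\circ x$ is order-preserving in $x$, and $x\mapsto1\circ x$ is an isomorphism from $[0,e_1]_L$ onto $[0,e_2]_L$.

2) $(r+s)\circ x\le(r\circ x)\vee(s\circ x)$.

3) If $L=\operatorname{Sub}(W)$ and $J$ is a subgroup of $R$, then $r\circ(J\times0\times0)=0\times rJ\times0$.

*Proof.* Part 1) follows from 1.5, and part 3) is immediate from the definition.

For 2), let $N=e_2\vee e_3$, and for $k\in T$ write $[k]=(x\vee k)\wedge N$. If $n\le N$, modularity gives $[k]\vee n=(x\vee k\vee n)\wedge N$. Therefore
$$(*)\qquad n\le N\ \text{ and }\ k\vee n=k'\vee n\quad\Longrightarrow\quad[k]\vee n=[k']\vee n.$$
Since $(e_1\vee e_2)\wedge N=e_2$, we have $[c_q]=q\circ x$ for all $q\in R$. Put
$$w=\langle1,-r,-s\rangle,\qquad w'=\langle1,0,-s\rangle,\qquad d=\langle0,1,-1\rangle.$$
Then $[w']\le(e_1\vee e_3)\wedge N=e_3$. In $T$ we have
$$w\vee e_3=c_r\vee e_3,\qquad w\vee e_2=w'\vee e_2,$$
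$$w\vee d=c_{r+s}\vee d,\qquad w'\vee d=c_s\vee d.$$
The first two equations, with $(*)$ and modularity, give
$$[w]\le\big((r\circ x)\vee e_3\big)\wedge\big([w']\vee e_2\big)=(r\circ x)\vee[w'].$$
The last two now give
$$(r+s)\circ x\le[w]\vee d\le(r\circ x)\vee[w']\vee d=(r\circ x)\vee(s\circ x)\vee d.$$
Take the meet with $e_2$, and use modularity and $d\wedge e_2=0$. $\square_{1.6}$

*Proof of 1.1.* Let $A$ be as in 1.2. The cardinality bound is clear, and ($\alpha$) is 1.4.

**Step A: $\operatorname{Sub}(W)$ and $A$ belong to $\mathbf V$.** The lattice of finitely generated subgroups of $\mathbb Q^3$ is a directed union of copies of $\operatorname{Sub}(\mathbb Z^3)$, so it belongs to $\mathbf V$. Its ideal lattice is isomorphic to $\operatorname{Sub}(\mathbb Q^3)$, and passing to the ideal lattice preserves identities. Hence $\mathbf V$ contains $\operatorname{Sub}(W)$, its sublattice $T$, and $A\subseteq T^X$.

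**Step B: an order-preserving map.** Let $L=A*_{\mathbf V}\{b_0\}$ and $b=(b_0\vee0)\wedge e_1$. For $\alpha\in P$ put
$$p_\alpha=\big(1\circ(a_\alpha\wedge b)\big)\vee\big((-2)\circ b\big).$$
Suppose $\alpha<\beta$. By 1.6(3) and the definition of $X$, the inequality $3\circ a_\alpha\le1\circ a_\beta$ holds at each coordinate $f\in X$. So it holds in $A$, and hence in $L$.

Let $y=a_\alpha\wedge b$. Two applications of 1.6(2) give $3\circ y\le1\circ y\le1\circ b$. Also $3\circ y\le3\circ a_\alpha\le1\circ a_\beta$. By 1.6(1),
$$3\circ y\le(1\circ a_\beta)\wedge(1\circ b)=1\circ(a_\beta\wedge b).$$
Applying 1.6(2) to $1=3+(-2)$, we get
$$1\circ y\le(3\circ y)\vee((-2)\circ y)\le p_\beta.$$
Thus $p_\alpha\le p_\beta$.

**Step C: the map reflects the order.** Suppose $\alpha\not\le\beta$. Let $f(\xi)=0$ if $\xi\ge\alpha$, and $f(\xi)=\infty$ otherwise. Then $f\in X$. By Step A there is a homomorphism $L\to\operatorname{Sub}(W)$ which evaluates members of $A$ at $f$ and sends $b_0$ to $\mathbb Z\times0\times0$. By 1.6(3) it sends $p_\alpha$ to $0\times\mathbb Z\times0$ and $p_\beta$ to $0\times2\mathbb Z\times0$. Hence $p_\alpha\not\le p_\beta$. $\square_{1.1}$

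**1.7 Conclusion.** For every uncountable $\kappa$, the $\kappa$-chain condition fails to be preserved by $\mathbf V$-free products when $\mathbf V$ is

- (a) the variety of modular lattices,
- (b) the variety of Arguesian lattices,
- (c) the variety generated by the lattices of normal subgroups of all groups, or of all abelian groups.

*Proof.* Each of these varieties satisfies 1.1(a),(b). Take $P=\kappa$. $\square_{1.7}$

## §2 Joins of incomparable varieties

The variety treated in [GL] is generated by a finite lattice, while the varieties of §1 are not even locally finite. One might therefore hope to extend [GL] to all finitely generated varieties. This also fails.

We use the following consequence of Jónsson's lemma [J1]: every subdirectly irreducible member of a join $\mathbf V_0\vee\mathbf V_1$ of lattice varieties belongs to $\mathbf V_0$ or to $\mathbf V_1$.

**2.1 Theorem.** Assume

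- (a) $\mathbf V_0,\mathbf V_1$ are varieties of lattices, neither containing the other,
- (b) $\mathbf V=\mathbf V_0\vee\mathbf V_1$,
- (c) $P$ is a partially ordered set.

*Then* there are $A\in\mathbf V_0$ and $B\in\mathbf V_1$ such that

- ($\alpha$) every uncountable subset of $A$ contains an uncountable antichain,
- ($\beta$) $B$ is finitely generated,
- ($\gamma$) $P$ is order-isomorphic to a subset of $A*_{\mathbf V}B$.

*Proof.* Choose an identity $s=t$ which holds in $\mathbf V_1$ and fails in $\mathbf V_0$. Replacing the terms by their meet and join, we may assume that $s\le t$ in all lattices. Choose $C\in\mathbf V_0$, generated by a finite tuple $\bar w$, such that
$$c:=s(\bar w)<t(\bar w)=:d.$$
Interchanging the two varieties, we likewise get a finitely generated $B\in\mathbf V_1$ and elements $u<v$ of $B$ which are identified by every homomorphism from $B$ into a member of $\mathbf V_0$.

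Let $Z=\{0,1\}^P$, and let $Z_0\subseteq Z$ be the set of order-preserving maps. Let $A$ consist of the functions $Z\to C$ which depend on finitely many coordinates and map $Z_0$ into $\{c,d\}$. This is a sublattice of $C^Z$. For $\alpha\in P$ define $a_\alpha\in A$ by $a_\alpha(z)=d$ if $z(\alpha)=1$, and $a_\alpha(z)=c$ otherwise.

**Fact A.** Clause ($\alpha$) holds.

This is a symmetry argument of the kind used in [GJ]. As $C$ is countable, any uncountable subset of $A$ has an uncountable subset whose members have the form
$$x(z)=\Phi\big(z\restriction F,\ z(\alpha(x,1)),\dots,z(\alpha(x,n))\big).$$
Here the finite set $F$ and the function $\Phi$ are fixed, and the indices $\alpha(x,i)\notin F$ are pairwise distinct. Given two such members $x\ne y$, interchange the coordinates $\alpha(x,i)$ and $\alpha(y,i)$ for all $i$. This induces an automorphism of $C^Z$ exchanging $x$ and $y$. So they are incomparable.

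**Fact B.** If $\alpha<\beta$ and $\varphi$ is a homomorphism from $A$ into a member of $\mathbf V_1$, then $\varphi(a_\alpha)\le\varphi(a_\beta)$.

The set $U=\{z:z(\alpha)=1,\ z(\beta)=0\}$ is disjoint from $Z_0$. Let $w_i^*$ have the constant value $w_i$ on $U$ and agree with $a_\alpha$ off $U$. Then $w_i^*\in A$. Lattice terms are idempotent, so
$$s(\bar w^*)=a_\alpha\wedge a_\beta,\qquad t(\bar w^*)=a_\alpha.$$
Since $s=t$ holds in $\mathbf V_1$, the map $\varphi$ identifies these two elements. This proves Fact B.

In $L=A*_{\mathbf V}B$ put $p_\alpha=(a_\alpha\vee u)\wedge v$. Let $\alpha<\beta$, and consider a subdirectly irreducible quotient of $L$. If it belongs to $\mathbf V_0$, it identifies $u$ with $v$, and hence $p_\alpha$ with $p_\beta$. If it belongs to $\mathbf V_1$, it satisfies $p_\alpha\le p_\beta$ by Fact B. As $L$ is a subdirect product of such quotients, $p_\alpha\le p_\beta$ in $L$.

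Now let $\alpha\not\le\beta$, and let $z\in Z_0$ be the characteristic function of $\{\xi:\xi\ge\alpha\}$. Evaluation at $z$, followed by $c\mapsto u$ and $d\mapsto v$, is a homomorphism $A\to B$. Together with the identity of $B$ it induces a homomorphism $L\to B$. This sends $p_\alpha$ to $v$ and $p_\beta$ to $u$, so $p_\alpha\not\le p_\beta$. $\square_{2.1}$

**2.2 Conclusion.** 1) If $\mathbf V$-free products preserve the $\kappa$-chain condition for some uncountable $\kappa$, then $\mathbf V$ is not the join of two proper subvarieties.

2) In the variety generated by the five-element nondistributive lattices $M_3$ and $N_5$, every partial order embeds in the free product of a finite lattice and a lattice without uncountable chains.

*Proof.* Both follow from 2.1. For 2), note that the variety generated by $N_5$ is locally finite, so $B$ is finite. $\square_{2.2}$

## §3 An uncountable chain from a factor of finite length

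The lattice of 1.2 has infinite chains. For a chain of type $\omega_1$ these are not needed.

We use the gluing of Hall and Dilworth [HD]: identifying a filter of one modular lattice with an isomorphic ideal of another yields a modular lattice having both as sublattices. Gluing two subspace lattices along an interval of length $2$, by a bijection between their fields, is a device used by Freese [F1], [F2]. Here the bijection is chosen so that certain projectivities become trivial in every modular extension.

**3.1 Theorem.** There is a modular lattice $A$ of length $7$ and cardinality $\aleph_1$ such that $A*_{\mathbf V}\mathbf 1$ contains a chain of type $\omega_1$ for every variety $\mathbf V$ of modular lattices with $A\in\mathbf V$.

Three claims precede the proof.

**3.2 Claim.** There are a skew field $D$, and $G_\alpha,h_\alpha$ for $\alpha<\omega_1$, such that

- (a) $D$ has characteristic $0$ and cardinality $\aleph_1$,
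- (b) the $G_\alpha$ form an increasing sequence of finitely generated subgroups of $D^\times$,
- (c) $h_\alpha\in D^\times$ centralizes $G_\alpha$ but not $G_{\alpha+1}$.

*Proof.* Call a group orderable if it has a linear order invariant under multiplication on both sides. Free groups are orderable, and so are finite products and directed unions of orderable groups. By [N2], every countable orderable group embeds in a two-generator orderable group.

So we can recursively choose a finitely generated orderable group
$$G_\alpha\supseteq\Big(\bigcup_{\beta<\alpha}G_\beta\Big)\times F_\alpha,$$
where $F_\alpha$ is free of rank $2$ and the empty union is read as the trivial group. Let $h_\alpha$ be a free generator of $F_{\alpha+1}$.

The union $G$ of all the $G_\alpha$ is orderable and has cardinality $\aleph_1$. By the Mal'cev–Neumann theorem [N1], the rational group algebra of an orderable group embeds in a skew field. Let $D$ be the skew subfield generated by $G$. $\square_{3.2}$

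**3.3 Claim.** Assume

- (a) $U$ is a finite-dimensional right vector space over a skew field,
- (b) $\iota_1,\iota_2,\iota_3:U\to U^3$ are the coordinate embeddings, with images $U_1,U_2,U_3$, and $U$ is identified with $U_1$,
- (c) $L$ is a modular lattice containing the subspace lattice of $U^3$ as a sublattice.

For $g\in GL(U)$ and $i\ne j$ let $C_{ij}(g)=\{\iota_iu-\iota_jgu:u\in U\}$. For $x\in[0,U]_L$ put
$$\hat g(x)=\Big(\big((x\vee C_{12}(g))\wedge U_2\big)\vee C_{12}(1)\Big)\wedge U_1.$$
*Then*

- ($\alpha$) $g\mapsto\hat g$ is a homomorphism from $GL(U)$ to the automorphism group of $[0,U]_L$,
- ($\beta$) $\hat g(K)=gK$ for every subspace $K$ of $U$,
- ($\gamma$) if $g$ fixes a subspace $K$ pointwise, then $\hat g$ fixes every member of $[0,K]_L$.

*Proof.* This is a standard computation with frames. Let $\pi_{ij}^g:[0,U_i]_L\to[0,U_j]_L$ be the isomorphism given by 1.5 with $c=C_{ij}(g)$. Thus $\hat g=\pi_{21}^1\pi_{12}^g$. For distinct $i,j,k$ we have
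$$\pi_{jk}^h\pi_{ij}^g=\pi_{ik}^{hg}.$$

[Why? The subspace $C=C_{ij}(g)\vee C_{jk}(h)$ contains $C_{ik}(hg)$ and meets $U_k$ in $0$. By 1.5, the values of both sides at $x$ have join $x\vee C$ with $C$. By modularity both equal $(x\vee C)\wedge U_k$.]

Consequently $\hat g=\pi_{31}^1\pi_{23}^1\pi_{12}^g=\pi_{31}^1\pi_{13}^g$, and so
$$\pi_{12}^h\hat g=\pi_{32}^h\pi_{13}^g=\pi_{12}^{hg}.$$
Composing with $\pi_{21}^1$ proves ($\alpha$). Clause ($\beta$) follows from $\pi_{ij}^g(\iota_iK)=\iota_j(gK)$.

For ($\gamma$), let $C_K=\{\iota_1u-\iota_2u:u\in K\}$. This is contained in both $C_{12}(g)$ and $C_{12}(1)$. Given $x\in[0,K]_L$, put $y=(x\vee C_K)\wedge U_2$. Since $x\le C_K\vee U_2$, modularity gives $y\vee C_K=x\vee C_K$. The uniqueness in 1.5 now shows that $\pi_{12}^g(x)=y=\pi_{12}^1(x)$. Hence $\hat g(x)=x$. $\square_{3.3}$

**3.4 Claim.** Assume

- (a) $K$ is a modular lattice and $b,e\in K$,
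- (b) $\Gamma$ is a group of automorphisms of $K$, each fixing every element comparable with $e$.

For finite $S\subseteq\Gamma$ put $b_S=b\vee\bigvee_{g\in S}g(b)$. *Then* $b_{S'}\le b_S$ whenever $S'$ is a finite subset of the group generated by $S$.

*Proof.* For $g\in\Gamma$ we have $g(b)\le g(b\vee e)=b\vee e$. So $b\le b_S\le b\vee e$, and modularity gives $b_S=b\vee(b_S\wedge e)$. For $g\in S$ it follows that
$$g(b_S)=g(b)\vee(b_S\wedge e)\le b_S.$$
By (b), the comparable elements $g(b_S)$ and $b_S$ have the same meet and the same join with $e$. So they are equal.

Thus every $g$ in the group generated by $S$ fixes $b_S$, and therefore satisfies $g(b)\le b_S$. $\square_{3.4}$

*Proof of 3.1.* Take $D,G_\alpha,h_\alpha$ from 3.2, and let $F$ be a commutative field of cardinality $\aleph_1$.

**Step A: the bijection.** There is a bijection $\varphi:D^\times\to F^\times$ with $\varphi(1)=1$ such that
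$$(*)\qquad\text{every }r\in D^\times\text{ is a product }st\text{ with }\varphi(s)\varphi(t)=1.$$

We build $\varphi$ in $\omega_1$ steps by countable partial injections, starting from $1\mapsto1$. At the step devoted to $r$, choose $s$ so that $s$ and $t=s^{-1}r$ are distinct and not yet in the domain. This is possible: $s^2=r$ implies $(2s)^2\ne r$, so uncountably many $s$ satisfy $s^2\ne r$. Map $s,t$ to two distinct unused elements $z,z^{-1}$. At each step also put the next element of $D^\times$ into the domain and the next element of $F^\times$ into the range.

**Step B: the lattice.** Let $U=D^2$, regarded as a right space of columns. Let $A^+$ be the subspace lattice of $U^3$, with $U$ identified with the first summand. The one-dimensional subspaces of $U$ are
$$e=(1,0)D,\qquad e'=(0,1)D,\qquad c_r=(1,-r)D\quad(r\in D^\times).$$
Let $A^-$ be the subspace lattice of $F^3$, with zero $0^-$ and coordinate axes $q_1,q_2,q_3$. Put $d_z=(1,-z,0)F$ for $z\in F^\times$.

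Form $A$ by gluing the filter $[q_3,F^3]$ of $A^-$ to the ideal $[0,U]$ of $A^+$ through the identifications
$$q_3=0,\quad F^3=U,\quad q_1\vee q_3=e,\quad q_2\vee q_3=e',\quad d_{\varphi(r)}\vee q_3=c_r.$$
Then $A$ is modular, of cardinality $\aleph_1$ and length $3+6-2=7$. Let $L=A*_{\mathbf V}\{b_0\}$. From now on $0$ is the zero of $A^+$.

**Step C: for each $r\in D^\times$, the following map is the identity on $[0,e]_L$:**
$$\mu_r(x)=\Big(\big((x\vee c_r)\wedge e'\big)\vee c_1\Big)\wedge e.$$

First apply 3.3 to $A^+$ and $k=\operatorname{diag}(r,1)$. The automorphism $\hat k$ fixes $e$, fixes every member of $[0,e']_L$, and sends $c_r$ to $c_1$. So for $x\in[0,e]_L$,
$$(x\vee c_r)\wedge e'=\hat k\big((x\vee c_r)\wedge e'\big)=(\hat k(x)\vee c_1)\wedge e'.$$
By 1.5, $\mu_r$ is therefore the restriction of $\hat k$ to $[0,e]_L$. In particular $\mu_{st}=\mu_s\mu_t$.

Next apply 3.3 to $A^-$, with the one-dimensional space $F$ in place of $U$. It gives an action of $F^\times$ on $[0^-,q_1]_L$ by
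$$\hat z(x)=\Big(\big((x\vee d_z)\wedge q_2\big)\vee d_1\Big)\wedge q_1.$$
By modularity, $x\mapsto x\vee q_3$ is an isomorphism from $[0^-,q_1\vee q_2]_L$ onto $[0,U]_L$. It sends $q_1,q_2,d_1,d_{\varphi(r)}$ to $e,e',c_1,c_r$, so it conjugates $\widehat{\varphi(r)}$ to $\mu_r$. Hence $\mu_s\mu_t$ is the identity whenever $\varphi(s)\varphi(t)=1$. By $(*)$, every $\mu_r$ is the identity.

**Step D: the chain.** By Step C, the automorphism induced by $\operatorname{diag}(r,1)$ fixes $[0,e]_L$ and $[0,e']_L$ pointwise. Conjugating by the matrix which interchanges the two coordinates, we get the same for $\operatorname{diag}(1,r)$. So it also holds for the automorphism $\gamma_r$ induced by $\operatorname{diag}(r,r)$.

Every $y\in[e,U]_L$ equals $e\vee(y\wedge e')$. Thus $\gamma_r$ fixes every member of $[0,U]_L$ comparable with $e$, and 3.4 applies to the group $\{\gamma_r:r\in D^\times\}$.

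Let $b=(b_0\vee0)\wedge U$. Choose a finite generating set $S_\alpha$ of $G_\alpha$, and put
$$p_\alpha=b\vee\bigvee_{r\in S_\alpha}\gamma_r(b).$$
If $\alpha<\beta$, then $S_\alpha\subseteq G_\beta$. Since $r\mapsto\gamma_r$ is a homomorphism, 3.4 gives $p_\alpha\le p_\beta$.

It remains to show $p_\alpha\ne p_{\alpha+1}$. Consider the retraction $L\to A$ sending $b_0$ to $c_{h_\alpha}$. It commutes with each $\gamma_r$, because $\gamma_r$ is a polynomial with constants in $A$. By 3.3($\beta$),
$$\gamma_r(c_h)=(r,-rh)D=c_{rhr^{-1}}.$$
As $h_\alpha$ centralizes $S_\alpha$, the retraction sends $p_\alpha$ to $c_{h_\alpha}$. As $h_\alpha$ does not centralize $S_{\alpha+1}$, it sends $p_{\alpha+1}$ to $U$. So $\langle p_\alpha:\alpha<\omega_1\rangle$ is strictly increasing. $\square_{3.1}$

**3.5 Comment.** 1) We have not classified the varieties whose free products preserve chain conditions. For example, 1.1 and 2.1 say nothing about the variety generated by $M_3$ alone, or by $N_5$ alone.

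2) We do not know whether the free modular product of two lattices of finite length can contain a chain of cardinality $\aleph_2$.
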